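\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Res}{\mathsf R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

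\title{\textbf{A Mobility Gap for Parent Hamiltonians of\\ Ergodic Matrix Product States}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ergodic matrix product states (EMPS) cluster exponentially, yet their parent Hamiltonians are often gapless. Roon and Schenker asked whether the excitations are then localized, as in a mobility gap. We give a positive answer for i.i.d.\ tensors under a mild quantitative injectivity assumption. The parent Hamiltonian of any sufficiently large fixed range, with arbitrarily weak randomness in its coupling constants, has pure point spectrum and dynamical localization in an interval $[0,E_*]$, in infinite volume. Its spectrum is either gapped or equal to $[0,\infty)$. The second case includes Haar-random MPS and the disordered AKLT chain. The proof is a multiscale analysis for general random frustration-free chains. It requires no conserved particle number, no product ground state, no weak coupling, and no bound on the number of excitations.
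\end{abstract}

\tableofcontents

\section{Introduction}

An injective translation-invariant matrix product state (MPS) is the unique gapped ground state of a finite-range parent Hamiltonian \cite{FNW}. Disorder changes this. Movassagh and Schenker \cite{MS} constructed ergodic matrix product states (EMPS) and proved that their correlations decay exponentially, beyond a random onset length. Ekblad, Moreno-Nadales, Roon and Schenker \cite{EMRS} constructed their parent Hamiltonians and gave a sufficient condition for a gap. But rare regions can close the gap, as Roon and Schenker \cite{RS} showed for a disordered AKLT chain \cite{AKLT}.

Exponential clustering without a gap is also a feature of free fermions in a mobility gap. This led Roon and Schenker to ask whether the excited states above an EMPS are spatially localized \cite[Section 1.3, Question 2]{RS}. We prove that they are, at the bottom of the spectrum, for a large class of parent Hamiltonians. In this class the only alternative to a spectral gap is a mobility gap.

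\subsection{Main results}

A \emph{tensor} is a tuple $(X_j)_{j=1}^n$ of $D\times D$ matrices with $\sum_jX_j^*X_j=1$. Let $(X_j^{[x]})_{j=1}^n$, $x\in\Z$, be i.i.d.\ tensors. For an interval $I=[l,r]$ and a word $\sigma=(i_l,\dots,i_r)$, put $X^\sigma=X^{[r]}_{i_r}\cdots X^{[l]}_{i_l}$ and
\[
\Gamma^I(b)=\sum_\sigma\Tr(bX^\sigma)\,|\sigma\rangle,\qquad
\kappa^I=\min\{\|\Gamma^I(b)\|^2:\Tr b^*b=1\}.
\]
Let $\cG^I=\ran\Gamma^I$, and let $G^I$ be the projection onto $\cG^I$. We assume the following.
\begin{description}
\item[(INJ)] There are $\ell\in\mathbb N$ and $\mu>0$ such that $\E\big[(\kappa^{[1,\ell]})^{-\mu}\big]<\infty$.
\end{description}
This holds, for example, if the tensor is a real-analytic function on a connected manifold, the parameter has a bounded density of compact support, and $\Gamma^{[1,\ell]}$ is injective for some choice of parameters. Indeed, $\kappa\ge D^{1-D^2}\det\Gamma^*\Gamma$, and a nonzero analytic function has a locally integrable negative power.

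Under (INJ) the tensors define a pure state $\psi$ of the infinite chain \cite[Theorem A]{EMRS}. Its parent Hamiltonian of range $R$ is
\begin{equation}\label{eq:parent}
H=\sum_{x\in\Z}J_x\,\big(1-G^{[x,x+R]}\big).
\end{equation}
The couplings $J_x$ are i.i.d., independent of the tensors, with a bounded density supported in some $[J_-,J_+]\subset(0,\infty)$. They may be uniform on an arbitrarily short interval around $1$, and they do not affect the ground state.

We regard $H$ as a self-adjoint operator on the GNS space of $\psi$. Let $W_L$ project onto the vectors annihilated by all terms of \eqref{eq:parent} with $|x|>L$. These are the states whose excitations all lie near $[-L,L]$. Each $W_L$ has finite rank, and $W_L\uparrow1$.

\begin{thmx}[Mobility gap]\label{thm:A}
Assume (INJ), and let $R\ge\ell$ satisfy $\mu R\ge10^4\ell^2$. There is a deterministic $E_*>0$ such that the following hold almost surely.
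\begin{enumerate}[label=(\alph*)]
\item The spectrum of $H$ in $[0,E_*]$ is pure point, with eigenvalues of finite multiplicity. Each corresponding unit eigenvector satisfies $\|(1-W_L)\phi\|\le\exp(-L^{1/40})$ for all large $L$.
\item There is a random $L_*$, with $\Pr[L_*>L]\le CL^{-2}$, such that
\[
\sup_{t\in\mathbb R}\big\|(1-W_{5L})\,e^{-itH}\,\ind_{[0,E_*]}(H)\,W_L\big\|\le\exp(-L^{1/40})\qquad\text{for all }L\ge L_* .
\]
\item The spectrum of $H$ is nonrandom, and $0$ is a simple eigenvalue. Either $H$ is gapped, or $\spec H=[0,\infty)$.
\end{enumerate}
\end{thmx}

In the gapless case the eigenvalues are dense in $[0,E_*]$, and this window contains states with arbitrarily many excitations. That case occurs in the most natural examples.

\begin{thmx}[Gapless examples]\label{thm:B}
In each of the following cases, (a) and (b) hold and $\spec H=[0,\infty)$.
\begin{enumerate}[label=(\roman*)]
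\item The isometries $\C^D\to\C^n\otimes\C^D$ defined by the tensors are Haar distributed, $n,D\ge2$, and $R$ is large.
\item The tensors are those of the disordered AKLT chain, $(-\cos\theta_x\,\sigma^+,\,-\sin\theta_x\,\sigma^z,\,\cos\theta_x\,\sigma^-)$. The $\theta_x\in(0,\pi/4]$ are i.i.d., have $0$ in their support and have some finite negative moment, and $R$ is large.
\item The tensors are as in (ii), $\E\,\theta_0^{-10^5}<\infty$, and $R=1$.
\end{enumerate}
\end{thmx}

Both results follow from a theorem that makes no reference to MPS.

\begin{thmx}[Theorem \ref{thm:general}, informal]\label{thm:C}
Consider a stationary, finitely dependent random frustration-free chain with random couplings as above and bounded ground state degeneracy on intervals. Suppose that, with high probability, all subintervals of $[-L,L]$ have gap at least $L^{-1/40}$. Then there is a mobility gap above every pure frustration-free state.
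\end{thmx}

The main difficulty is that a rare region is an uncontrolled environment for its surroundings. Our induction hypothesis therefore says that, at low energy, an unexcited region stays unexcited for a very long time \emph{whatever the rest of the chain is}. Together with a Wegner estimate, this localizes the low-energy eigenvectors of a larger box that contains no rare region (Lemma \ref{lem:box}). To return to an arbitrary environment, we cut the chain at unexcited shells. The positions of these shells depend on the state and change in time. The central step, Lemma \ref{lem:exterior}, shows that the different cuts give consistent results.

\subsection{Related literature}

The closest results concern the random XXZ chain in its Ising phase. Localization in the droplet spectrum was proved in \cite{BW,EKS}. Elgart and Klein reached any fixed energy interval, for strong disorder or weak hopping \cite{EK1}, and then passed to infinite volume \cite{EK2,EK3}. That model conserves particle number and has a gapped product ground state, so a fixed energy allows only boundedly many clusters of particles. None of these properties is available here. From \cite{EK1} we take the formulation of localization as persistence of unexcited regions, and the ideas of cutting at such regions and of counting low-energy states.

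Localization for a fixed number of particles was proved in \cite{CS,AW}, and for the XY chain in \cite{HSS}. Imbrie's work \cite{Imbrie} concerns all energies at strong disorder, under an assumption on level spacings. Insulating regions have been used to prove slow transport in \cite{NR,DHO,DGHP}. Our induction is in the tradition of \cite{FS,DK}, with spectral averaging as in \cite{Wegner}. The gap estimates in Section \ref{sec:gaps} build on \cite{FNW,Nach} and on the recursion of \cite{KL}. For gaplessness caused by rare regions in other models, see \cite{Mov}.

\subsection{Discussion and an open problem}

Theorem \ref{thm:A} has two restrictions. The range must be large compared with $1/\mu$, which makes very small local gaps rare enough. The couplings must be random, which is used only in the Wegner estimate. We have not optimized any exponent.

\begin{problem}
Prove Theorem \ref{thm:A} with $J_x\equiv1$, using only the randomness of the tensors. Decide whether it holds for every $R\ge\ell$ and every $\mu>0$.
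\end{problem}

\subsection{Organization of the paper}

Section \ref{sec:prelim} collects estimates for frustration-free chains. Section \ref{sec:gaps} bounds the local gaps of parent Hamiltonians. Section \ref{sec:msa} contains the multiscale analysis, and Section \ref{sec:mobility} proves the main theorems.

\section{Preliminaries}\label{sec:prelim}

Constants $C,c>0$, and the meaning of ``large'', may depend on the law of the model but not on the realization.

\subsection{Frustration-free chains}

Each site carries $\C^d$. The \emph{bond} $x$ joins the sites $x$ and $x+1$ and carries a term $0\le h_x\le1$. In Sections \ref{sec:prelim}, \ref{sec:msa} and \ref{sec:infinite}, intervals are sets of bonds. We write $B(x,r)=[x-r,x+r]$, and $I^{-r}$ for the interval $I$ with $r$ bonds removed at each end. For a finite set $X$ of bonds, put
\[
H_X=\sum_{x\in X}h_x,\qquad \Res_X(z)=(H_X-z)^{-1},
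\]
and let $P_X$ project onto $\ker H_X$. The term $h_x$ commutes with $P_X$ unless $\dist(x,X)=1$. The projections $P_X$ and $P_Y$ commute if $X\subset Y$ or $\dist(X,Y)\ge2$. In particular, if we \emph{cut} at two bonds $a<b$, then $H'=H_{\Lambda\setminus\{a,b\}}$ satisfies
\begin{equation}\label{eq:cut}
[H',P_{(a,b)}]=0,\qquad H'P_{(a,b)}=H_{\Lambda\setminus[a,b]}P_{(a,b)} .
\end{equation}

A state $\psi$ is frustration-free if $\psi(h_x)=0$ for all $x$. We let local observables act on its GNS space, with cyclic vector $\Omega$. The GNS Hamiltonian satisfies $HA\Omega=H_\Lambda A\Omega$ for local $A$ and large $\Lambda$. Such vectors form a core \cite[Theorem 6.2.4]{BR}, so $H_\Lambda\to H$ in the strong resolvent sense. Let $W_r$ project onto the joint kernel of the $h_x$ with $|x|>r$. Then $W_r\uparrow1$.

\begin{lemma}\label{lem:rank}
Suppose that $\psi$ is pure and that $\dim\ker H_I\le g$ for every interval $I$, where $H_I$ acts on the sites touched by $I$. Then $W_r$ has finite rank.
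\end{lemma}

\begin{proof}
Let $\phi_1,\dots,\phi_p\in\ran W_r$ be orthonormal. By irreducibility, the $p^2$ functionals $\langle\phi_i,\cdot\,\phi_j\rangle$ are linearly independent on the observables of the sites $[-N,N+1]$, for some $N$. Each is unchanged when its argument is compressed by $P_{\{r<|x|\le N\}}$. That projection has rank at most $g^2d^{2r}$. Hence $p\le g^2d^{2r}$.
\end{proof}

\subsection{Quasi-locality}

Rescale a fixed step function of Gevrey class $2$. For $e\in[0,1]$ and $\eps\in(0,1]$ this gives a cutoff $0\le\chi_{e,\eps}\le1$ that equals $1$ on $[-1,e]$ and vanishes outside $(-2,e+\eps)$. Call $f$ \emph{$\eps$-smooth} if
\[
\|f^{(p)}\|_{L^2}\le\big(C_0(p+1)^2/\eps\big)^{p+1}\qquad\text{for all }p\ge0 .
\]
By the Leibniz rule we can fix $C_0$ so that the following functions of $\lambda$ are $\eps$-smooth:
\[
\chi_{e,\eps}(\lambda),\qquad \lambda\chi_{e,\eps}(\lambda),\qquad
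\ind_{[0,\infty)}(\lambda)\,\frac{1-\chi_{e,\eps}(\lambda)}{\lambda-z}\quad(\re z\le e-\eps).
\]

\begin{lemma}\label{lem:ql}
Let $r$ be large, and let $f$ be $\eps$-smooth with $\eps\ge r^{-1/10}$. For every finite set $\Lambda$, interval $I$ and bond $y$,
\[
\|(1-P_{I^{-r}})f(H_\Lambda)P_I\|\le e^{-r^{0.44}},\qquad
\big\|\big(f(H_\Lambda)-f(H_{\Lambda\setminus\{y\}})\big)P_{B(y,r)}\big\|\le e^{-r^{0.44}} .
\]
\end{lemma}

\begin{proof}
Let $c_j(t)=\sup_I\|(1-P_{I^{-2j}})e^{-itH_\Lambda}P_I\|$. Cut at the endpoints of $I$, and put $h_\partial=H_\Lambda-H'$. By \eqref{eq:cut}, $e^{-isH'}P_I$ maps into $\ran P_{I^{-1}}$. So $h_\partial e^{-isH'}P_I$ maps into $\ran P_{I^{-2}}$. Duhamel's formula gives $c_j(t)\le2\int_0^tc_{j-1}(s)\,ds$ for $t\ge0$, and similarly for $t\le0$. Hence $c_j(t)\le(2|t|)^j/j!$. Take $j=\lfloor r/2\rfloor$ and $\tau=j/15$. Then $c_j(t)\le e^{-j}$ for $|t|\le\tau$. For these $t$, Duhamel's formula also gives
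\[
\big\|\big(e^{-itH_\Lambda}-e^{-itH_{\Lambda\setminus\{y\}}}\big)P_{B(y,r)}\big\|\le\tau e^{-j}.
\]
Now write $f(\lambda)=\int\hat f(t)e^{-it\lambda}dt$. By Cauchy--Schwarz, $\|\hat f\|_1\le C\eps^{-2}$ and $\int_{|t|>\tau}|\hat f|\le\tau^{1/2-p}\|f^{(p)}\|_{L^2}$ for $p\ge1$. Choosing $p$ to be a small multiple of $\sqrt{\eps\tau}$ bounds the last expression by $\tau^{3/2}e^{-c\sqrt{\eps\tau}}$. Since $\sqrt{\eps\tau}\ge cr^{0.45}$, both claims follow.
\end{proof}

The next lemma is an Agmon-type estimate. It says that a low-energy vector cannot excite many separated regions at once.

\begin{lemma}\label{lem:agmon}
Let $S_1,\dots,S_m\subset\Lambda$ have at most two components each and mutual distances at least $3$. Put $Q_i=1-P_{S_i}$, and suppose that $H_{S_i}\ge\gamma Q_i$ for some $\gamma\in(0,1]$. Then
\[
\|Q_1\cdots Q_m\,\ind_{[0,1]}(H_\Lambda)\|\le e^{1-\gamma m/8}.
\]
\end{lemma}

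\begin{proof}
Put $\cN=\sum_iQ_i$, so that $H_\Lambda\ge\gamma\cN$. For a projection $Q$ and $0\le h\le1$,
\[
\re\big(e^{sQ}he^{-sQ}\big)=h+(\cosh s-1)(Qh+hQ-2QhQ)\ge h-(\cosh s-1)(h+3Q),
\]
because $(1+Q)h(1+Q)\ge0$. Each term of $H_\Lambda$ fails to commute with at most one $Q_i$, and each $Q_i$ with at most four terms. So for $0\le s\le\gamma/8$,
\[
\re\big(e^{s\cN}H_\Lambda e^{-s\cN}\big)\ge H_\Lambda-\tfrac{\gamma}{64}(H_\Lambda+12\cN)\ge\tfrac\gamma8\cN .
\]
It follows that $\|e^{t\gamma\cN/8}e^{-tH_\Lambda}u\|$ is nonincreasing on $0\le t\le1$. Thus $\|e^{\gamma\cN/8}e^{-H_\Lambda}\|\le1$, which implies the claim.
\end{proof}

\subsection{Random interactions}

We consider random chains with the following properties.
\begin{description}
\item[(H1)] $h_x=\sum_{s=1}^RJ_{x,s}v_{x,s}$, where $v_{x,s}\ge0$ acts on the bond $x$. The sequence $v_x=(v_{x,s})_s$ is stationary, and $(v_x)_{x\le y}$ is independent of $(v_x)_{x\ge y+2}$ for every $y$. The $J_{x,s}$ are i.i.d., independent of the $v_x$, with a bounded density supported in $[J_-,J_+]\subset(0,\infty)$. For all values of the couplings, $h_x\le1$.
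\item[(H2)] Almost surely, $1\le\dim\ker H_I\le g$ for every interval $I$. We take $g\ge d$.
\item[(H3)] Let $H_I^-$ denote $H_I$ with all couplings set to $J_-$. Call $B(x,L)$ \emph{tame} if $H_I^-\ge L^{-1/40}(1-P_I)$ for all intervals $I\subset B(x,L)$. Then $\Pr[B(0,L)\text{ is not tame}]\le CL^{-2}$.
\end{description}
Tameness and the projections $P_X$ do not depend on the couplings. In a tame box, $H_X\ge L^{-1/40}(1-P_X)$ for every set $X$, since the components of $X$ contribute commuting operators.

Put $N_L=\exp(L^{1/39})$. Let $\Sigma(X,\Delta)$ be the closed $\Delta$-neighborhood of $\spec(H_X)\cap[0,1]$.

\begin{lemma}[Counting and Wegner estimate]\label{lem:wegner}
Let $L$ be large. Fix $(v_x)$ so that $B(x_0,L)$ is tame, and let $K\subset B(x_0,L)$ be an interval. Then $H_K$ has at most $N_L$ eigenvalues in $[0,2]$. Moreover, suppose that $X\subset K$, that $K\setminus X$ has at most two components, and that $0<\Delta\le1$. Then the expectation over the couplings satisfies
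\[
\E_J\big\|(1-P_X)\,\ind_{\Sigma(K\setminus X,\Delta)}(H_K)\big\|^2\le N_L\,\Delta .
\]
\end{lemma}

\begin{proof}
Put $\gamma=L^{-1/40}$. Let $z_j$ be the maximum of $\Tr[e^{-\tau H_I^-}(1-P_I)]$ over intervals $I\subset B(x_0,L)$ touching at most $2^j$ sites, with $z_0=0$. Removing a middle bond splits $I$ into two parts and can only lower the eigenvalues. The decoupled operator has at most $g^2$ zero eigenvalues, and every nonzero eigenvalue of $H_I^-$ is at least $\gamma$. Hence
\[
z_{j+1}\le g^2e^{-\tau\gamma}+2gz_j+z_j^2 .
\]
Take $\tau=C\gamma^{-1}\log L$. By induction, $z_j\le g^2(4g)^je^{-\tau\gamma}\le1$ for all $j\le\log_2(4L+4)$. So for all values of the couplings, $H_I\ge H_I^-$ has at most
\[
N=(g+1)e^{2\tau}\le\exp(CL^{1/40}\log L)
\]
eigenvalues in $[0,2]$, counted with multiplicity.

The set $\Sigma=\Sigma(K\setminus X,\Delta)$ has measure at most $2N^2\Delta$ and does not depend on the couplings in $X$. Let $J$ be one of these couplings, with term $Jv$. The eigenvalues of $H_K$ form analytic nondecreasing branches $\lambda_i(J)$, and at most $N$ of them meet $\Sigma$. By the Hellmann--Feynman formula,
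\[
\int_{J_-}^{J_+}\Tr[v\,\ind_\Sigma(H_K)]\,dJ=\sum_i\int_{J_-}^{J_+}\lambda_i'(J)\,\ind_\Sigma(\lambda_i(J))\,dJ\le N|\Sigma| .
\]
Summing over the couplings in $X$ gives $\E_J\Tr[H_X\ind_\Sigma(H_K)]\le CLN^3\Delta$. Finally, use $1-P_X\le\gamma^{-1}H_X$.
\end{proof}

\section{Local Spectral Gap Estimates}\label{sec:gaps}

In this section intervals are sets of sites, and a \emph{block} is an interval of $\ell$ sites. We assume (INJ) and write $\|b\|_2^2=\Tr b^*b$. Since $\sum_\sigma X^{\sigma*}X^\sigma=1$, we have $\|\Gamma^I(b)\|^2\le D\|b\|_2^2$. The aim is to verify (H3). No lower bound on the Schmidt coefficients of $\psi$ is needed.

\begin{lemma}\label{lem:angle}
Let $I=ABC$ be a concatenation of intervals. Suppose that $B$ contains an interval $B_0$ such that, for some $\alpha>0$ and some positive definite $\rho$,
\[
\alpha\|b\rho^{1/2}\|_2^2\le\|\Gamma^{B_0}(b)\|^2\le\|b\rho^{1/2}\|_2^2\qquad\text{for all }b.
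\]
Then $G^{AB}\wedge G^{BC}=G^I$ and $\|G^{AB}G^{BC}-G^I\|\le\sqrt{1-\alpha}$. In particular, if $B_0$ is a block, one may take $\alpha=\kappa^{B_0}/D$.
\end{lemma}

\begin{proof}
Write $B=B_1B_0B_2$. Define $\Theta$ on $\cG^{B_0}$ by $\Theta\Gamma^{B_0}(b)=b\rho^{1/2}$, and extend it by the identity on the other sites. Then $\|u\|\le\|\Theta u\|\le\alpha^{-1/2}\|u\|$. For an interval $I'=I_1B_0I_2$, cyclicity of the trace gives
\[
\Theta\Gamma^{I'}(b)=\sum_{\sigma_1,\sigma_2}|\sigma_1\rangle\otimes X^{\sigma_1}bX^{\sigma_2}\rho^{1/2}\otimes|\sigma_2\rangle .
\]
Identify matrices with $\C^D\otimes\overline{\C^D}$ and take $b$ of rank one. We see that $\Theta\cG^{I'}=\mathcal L_{I_1}\otimes\mathcal M_{I_2}$, where $\mathcal L_{I_1}\subset\cH_{I_1}\otimes\C^D$ and $\mathcal M_{I_2}\subset\overline{\C^D}\otimes\cH_{I_2}$. Here $\cH_{I_1}$ is the Hilbert space of the sites in $I_1$. These spaces satisfy $\mathcal L_{AB_1}\subset\cH_A\otimes\mathcal L_{B_1}$ and $\mathcal M_{B_2C}\subset\mathcal M_{B_2}\otimes\cH_C$.

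Let $\mathcal U=\cG^{AB}\otimes\cH_C$ and $\mathcal V=\cH_A\otimes\cG^{BC}$. Then
\[
\Theta\mathcal U=\mathcal L_{AB_1}\otimes(\mathcal M_{B_2}\otimes\cH_C),\qquad
\Theta\mathcal V=(\cH_A\otimes\mathcal L_{B_1})\otimes\mathcal M_{B_2C}.
\]
The projections onto these two spaces commute, and the spaces intersect in $\Theta\cG^I$. So $\mathcal U\cap\mathcal V=\cG^I$, and for $u\in\mathcal U$,
\[
\dist(u,\cG^I)\le\dist(\Theta u,\Theta\cG^I)=\dist(\Theta u,\Theta\mathcal V)\le\alpha^{-1/2}\dist(u,\mathcal V).
\]
If $u\in\mathcal U$ is a unit vector orthogonal to $\cG^I$, this gives $\|G^{BC}u\|^2\le1-\alpha$. For the last assertion, take $\rho=D\cdot1$.
\end{proof}

\begin{lemma}\label{lem:doeblin}
For each $0<\kappa_0<1/D$ there is $\nu\in\mathbb N$ with the following property. If $B$ contains $\nu$ disjoint blocks with $\kappa\ge\kappa_0$, then $\|G^{AB}G^{BC}-G^{ABC}\|\le1/4$.
\end{lemma}

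\begin{proof}
The transfer maps $E^I(b)=\sum_\sigma X^{\sigma*}bX^\sigma$ are unital and completely positive (ucp), and $E^{I_1I_2}=E^{I_1}\circ E^{I_2}$. For a linear map $F$ on matrices, put
\[
\mathcal Q_F(b)=\sum_{i,j}\langle i|F\big(b^*|i\rangle\langle j|b\big)|j\rangle .
\]
By Choi's theorem, $F$ is completely positive if and only if $\mathcal Q_F\ge0$. We have $\mathcal Q_{E^I}(b)=\|\Gamma^I(b)\|^2$. The map $F_\rho(b)=\Tr(\rho b)1$ has $\mathcal Q_{F_\rho}(b)=\|b\rho^{1/2}\|_2^2$. So a block with $\kappa\ge\kappa_0$ has transfer map $\theta F_{1/D}+(1-\theta)F$, where $\theta=D\kappa_0$ and $F$ is ucp.

Let $B_0$ run from the first to the last of the $\nu$ blocks, and expand $E^{B_0}$ using this decomposition. Every term containing a factor $F_{1/D}$ has the form $F_{\rho'}$ with $\rho'\ge0$. The terms in which the last block contributes $\theta F_{1/D}$ add up to $F_{\kappa_0 1}$. Hence $E^{B_0}=F_\rho+(1-\theta)^\nu F'$, with $\rho\ge\kappa_0$ and $F'$ ucp. Since $\mathcal Q_{F'}(b)\le D\|b\|_2^2$,
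\[
\|b\rho^{1/2}\|_2^2\le\|\Gamma^{B_0}(b)\|^2\le\big(1+(1-\theta)^\nu D/\kappa_0\big)\|b\rho^{1/2}\|_2^2 .
\]
For large $\nu$, Lemma \ref{lem:angle} applies with $\alpha=15/16$ after rescaling $\rho$.
\end{proof}

Let $H_I^0=\sum_{[x,x+R]\subset I}(1-G^{[x,x+R]})$. If $|I|>R\ge\ell$, then $\ker H_I^0=\cG^I$ almost surely, by Lemma \ref{lem:angle}.

\begin{prop}\label{prop:gap}
Let $R\ge\ell$ and $\mu R\ge10^4\ell^2$. With probability at least $1-CL^{-2}$, every interval $I\subset[-L,L]$ with $|I|>R$ satisfies $H_I^0\ge L^{-1/50}(1-G^I)$.
\end{prop}

\begin{proof}
We use a standard consequence of \cite[Lemma 6.3]{FNW}. Let $G_1,\dots,G_p$ be projections that commute unless their indices are adjacent, and suppose that $\|G_iG_{i+1}-G_i\wedge G_{i+1}\|\le c$ for all $i$. Then the nonzero spectrum of $\sum_i(1-G_i)$ is at least $1-2c$, and it is at least $1-c$ if $p=2$.

Let $\gamma(r)$ be the largest $\gamma\le1$ such that $H_I^0\ge\gamma(1-G^I)$ for all intervals $I\subset[-L,L]$ with $R<|I|\le r$. Then $\gamma(R+1)=1$.

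\emph{Short intervals.} Put $r_0=R+1$ and $r_{j+1}=r_j+\min(\lfloor r_j/2\rfloor,\,r_j-\ell)$. Then $r_{j+1}\ge(1+\frac1{\ell+2})r_j$. Suppose $r_j<|I|\le r_{j+1}$, and write $I=ABC$ with $|AB|=|BC|=r_j$. Then $|B|\ge\max(r_j/2,\ell)$. So $B$ contains $m_j=\lfloor\max(r_j/2\ell,1)\rfloor\ge r_j/4\ell$ adjacent blocks.

Let $c_\mu$ be the expectation in (INJ), and put $t_j=c_\mu^{-1/\mu}L^{-4/(\mu m_j)}$. By Markov's inequality and independence, a run of $m_j$ adjacent blocks has $\kappa<t_j$ throughout with probability at most $L^{-4}$. So, outside an event of probability $3L^{-3}$, every such $B$ contains a block with $\kappa\ge t_j$. Since $H_I^0\ge\frac12(H_{AB}^0+H_{BC}^0)$, Lemma \ref{lem:angle} gives
\[
\gamma(r_{j+1})\ge\frac{t_j}{4D}\,\gamma(r_j).
\]
Also $\sum_j1/m_j\le4\ell(\ell+3)/R\le16\ell^2/R$. It takes $O(\log\log L)$ steps to reach the length $(\log L)^2$. Therefore, with probability at least $1-CL^{-2}$,
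\begin{equation}\label{eq:short}
\gamma\big((\log L)^2\big)\ge(\log L)^{-C}L^{-64\ell^2/(\mu R)}\ge L^{-1/100}
\end{equation}
for large $L$.

\emph{Long intervals.} Fix $\kappa_0<1/D$ with $\Pr[\kappa^{[1,\ell]}<\kappa_0]\le1/2$. Let $\nu$ be as in Lemma \ref{lem:doeblin}, and put $r=\nu\ell\lceil4\log_2L\rceil$. Outside an event of probability $3L^{-3}$, each interval of length $r$ in $[-L,L]$ contains $\nu$ disjoint blocks with $\kappa\ge\kappa_0$.

Divide an interval $I$ with $|I|\ge2r$ into consecutive cells $C_i$ with lengths in $[r,2r)$. Then
\[
H_I^0\ge\tfrac12\gamma(4r)\sum_i\big(1-G^{C_iC_{i+1}}\big)\ge\tfrac14\gamma(4r)\,(1-G^I).
\]
Since $4r\le(\log L)^2$ for large $L$, the proposition follows from \eqref{eq:short}.
\end{proof}

\section{Multiscale Analysis}\label{sec:msa}

We now assume only (H1)--(H3). Fix a large integer $M_0$ and define, for $k\ge0$,
\[
M_{k+1}=M_k^5,\qquad L_k=M_k^4,\qquad \gamma_k=L_k^{-1/40},\qquad \delta_k=\exp(-M_k^{1/7}).
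\]
Put $E_0=\gamma_0/2$, $E_{k+1}=E_k-\gamma_k/10$ and $E_*=\gamma_0/4$. For large $M_0$ we have $E_*+\delta_k\le E_k$ for all $k$.

\begin{definition}
A bond $x$ is \emph{$0$-regular} if $B(x,L_0)$ is tame. It is \emph{$(k+1)$-good} if there are $k$-regular bonds $y_-<x<y_+$ with $B(y_\pm,2L_k)\subset B(x,M_{k+1})$. For $k\ge1$, the bond $x$ is \emph{$k$-regular} if $B(x,L_k)$ is tame, all bonds in $B(x,L_k)$ are $k$-good, and
\begin{equation}\label{eq:nonres}
\big\|(1-P_X)\,\ind_{\Sigma(K\setminus X,\,64\delta_k)}(H_K)\big\|\le\tfrac1{16}
\qquad\text{for all intervals }X\subset K\subset B(x,L_k).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:prob}
For $k\ge0$, a given bond fails to be $(k+1)$-good with probability at most $2^{-M_k/6}$.
\end{lemma}

\begin{proof}
By induction, whether $x$ is $k$-good is determined by the data in $B(x,M_k)$. Whether $x$ is $k$-regular is determined by the data in $B(x,2L_k)$.

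A bond fails to be $k$-regular with probability at most $1/2$. For $k=0$ this follows from (H3). For $k\ge1$, (H3), the inductive hypothesis and Lemma \ref{lem:wegner} bound the probability by
\[
CL_k^{-2}+3L_k2^{-M_{k-1}/6}+CL_k^4N_{L_k}\delta_k .
\]
This is small, because $\delta_k=\exp(-L_k^{1/28})$.

The bonds $x\pm5L_kj$, for $1\le j<\lfloor M_k/5\rfloor$, are candidates for $y_\pm$, and their regularity events are independent. So $x$ fails to be $(k+1)$-good with probability at most $2^{2-\lfloor M_k/5\rfloor}$.
\end{proof}

The rest of this section is deterministic. We prove that good bonds insulate, regardless of the disorder outside $B(x,M_k)$.

\begin{prop}[Insulation]\label{prop:insulation}
Let $k\ge1$, let $x$ be $k$-good, and let $\Lambda\supset B(x,M_k)$ be a finite interval. If $\re z\le E_k$ and $|\im z|=\delta_k$, then
\[
\|h_x\Res_\Lambda(z)P_{B(x,M_k)}\|\le\delta_k^2 .
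\]
\end{prop}

We argue by induction. Fix $k\ge0$, and if $k\ge1$ assume the proposition at level $k$. Write
\[
L=L_k,\qquad\gamma=\gamma_k,\qquad w=\lfloor L^{1/2}/20\rfloor,\qquad\eta=\exp(-L^{0.21}).
\]

\subsection{Localization in a regular box}

\begin{lemma}\label{lem:box}
Let $x$ be $k$-regular, and let $K$ be an interval with $B(y,w)\subset K\subset B(x,L)$. If $|f|\le1$ and $f$ vanishes outside $[0,E_k]$, then $\|h_yf(H_K)P_{B(y,w)}\|\le\eta$.
\end{lemma}

\begin{proof}
If $k=0$, tameness gives $f(H_K)=f(0)P_K$, and the norm is zero. So let $k\ge1$. Put $\delta=\delta_k$, $M=M_k+2$, $p=\lfloor w/3M\rfloor$ and $V_i=P_{B(y,iM)}$.

Let $E\le E_k$ be an eigenvalue of $H_K$, with eigenprojection $\pi$. We show that
\begin{equation}\label{eq:dichotomy}
\|h_y\pi\|\le2^{-p}\qquad\text{or}\qquad\|P_{B(y,w)}\pi\|\le2^{-p}.
\end{equation}
This suffices, since there are at most $N_L$ such eigenvalues and $p\ge cL^{1/4}$. We use the contraction $Y=-i\delta\,\Res_K(E+i\delta)$, which satisfies $Y\pi=\pi$.

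\emph{Step 1: $Y$ is almost banded.} Let $z=E\pm i\delta$, $\Res=\Res_K(z)$ and $1\le j\le2p+1$. Cut at the bonds $y\pm(jM-M_k)$. Let $h_\partial$ be the sum of the two removed terms, and let $\Res'$ be the resolvent after the cut. Proposition \ref{prop:insulation} gives $\|h_\partial\Res V_j\|\le2\delta^2$. Since $\Res'=\Res+\Res'h_\partial\Res$, we get $\|h_\partial\Res'V_j\|\le6\delta\le1/8$.

By \eqref{eq:cut}, both $\Res'V_j$ and $h_\partial\Res'V_j$ map into $\ran V_{j-1}$. So for $i<j$,
\[
(1-V_i)\Res V_j=-(1-V_i)\Res V_{j-1}\,h_\partial\Res'V_j .
\]
Iterating this identity, we obtain
\begin{equation}\label{eq:band}
\|(1-V_i)YV_j\|\le8^{i-j},\qquad\|(1-V_i)Y^*V_j\|\le8^{i-j}\qquad(0\le i<j\le2p+1).
\end{equation}

\emph{Step 2: decay.} Suppose that $F_0\le\dots\le F_p\le F_{p+1}=1$ are projections with
\[
\|F_pY\|\le\tfrac18,\qquad\|F_iY(1-F_j)\|\le8^{i-j}\quad(i<j\le p).
\]
We claim that $\|F_0\pi\|\le2^{-p}$. Put $a_i=\|F_i\pi\|$. In $F_i\pi=F_iY\pi$, insert $1=F_{i+1}+\sum_{j=i+1}^p(F_{j+1}-F_j)$ to the right of $Y$. This gives
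\[
a_i\le\tfrac18a_{i+1}+\sum_{j=i+1}^p8^{i-j}a_{j+1}.
\]
Since $\frac18+\frac13<\frac12$, downward induction yields $a_i\le2^{i-p-1}$.

\emph{Step 3: the two cases.} Let $X=B(y,pM)$. Suppose first that $\dist(E,\spec H_{K\setminus X})<32\delta$. Then $[E-32\delta,E+32\delta]\subset\Sigma(K\setminus X,64\delta)$. On the spectral subspace of $H_K$ outside this window, $Y$ has norm at most $1/32$. So \eqref{eq:nonres} gives $\|(1-V_p)Y\|\le\frac1{16}+\frac1{32}$. By \eqref{eq:band}, Step 2 applies with $F_i=1-V_i$, and it gives the first alternative in \eqref{eq:dichotomy}.

Otherwise, cut at the endpoints of $X$. By \eqref{eq:cut}, $\Res'V_{p+1}=\Res_{K\setminus X}(z)V_{p+1}$, which has norm at most $1/(32\delta)$. By Proposition \ref{prop:insulation}, $\|(\Res-\Res')V_{p+1}\|=\|\Res'h_\partial\Res V_{p+1}\|\le2\delta$. Hence $\|V_{p+1}Y\|\le1/8$. Now Step 2 applies with $F_i=V_{2p+1-i}$ for $i\le p$, and it gives the second alternative.
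\end{proof}

\subsection{Passing to an arbitrary environment}

Put $\eps=\gamma/50$ and $e_j=E_{k+1}+j\eps$, so that $e_5=E_k$. For $2\le j\le5$ let $\chi_j=\chi_{e_{j-1},\eps}$.

\begin{lemma}\label{lem:exterior}
Let $x$ be $k$-regular, and let $\Lambda\supset B(x,L)$ be any finite interval. Then, for all $t\in\mathbb R$,
\[
\big\|h_x\,e^{-itH_\Lambda}\chi_2(H_\Lambda)P_{B(x,L)}\big\|\le(1+|t|)\exp(-L^{1/5}).
\]
\end{lemma}

\begin{proof}
Take $x=0$, and write $H=H_\Lambda$ in this proof. Let $\cD_j=\ran\ind_{[0,e_j]}(H)$. Then $\chi_j(H)$ maps into $\cD_j$ and is the identity on $\cD_{j-1}$.

All vectors below have norm at most $1$. We write $\approx$ for equality up to an error $L^C\eta$, and $\approx_s$ for equality up to $(1+|s|)L^C\eta$. We call $u$ \emph{vacant} on a set $S$ if $P_Su\approx u$.

\emph{Step 1: shells.} Let $m=\lfloor L^{1/4}\rfloor$. For $1\le i\le m^2$ and $j=1,2,3$, put
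\[
\rho_i=8wi,\qquad K_i=(-\rho_i,\rho_i),\qquad S_i^j=B(-\rho_i,jw)\cup B(\rho_i,jw)\subset B(0,L/2).
\]
Also put $h_{\partial i}=h_{-\rho_i}+h_{\rho_i}$ and $\tau_s^i(A)=e^{isH_{K_i}}Ae^{-isH_{K_i}}$.

Divide the indices into $m$ groups $\mathcal I_1,\dots,\mathcal I_m$ of $m$ consecutive integers each. Let $T_\alpha$ be the smallest set of the form $\{y:r\le|y|\le r'\}$ that contains $S_i^3$ for all $i\in\mathcal I_\alpha$. For $i\in\mathcal I_\alpha$ define the projections
\[
\Theta_\alpha=P_{T_\alpha}\prod_{\alpha'<\alpha}(1-P_{T_{\alpha'}}),\qquad
\Theta_i'=P_{S_i^3}\prod_{i'\in\mathcal I_\alpha,\ i'<i}(1-P_{S_{i'}^3}).
\]
They select the first unexcited group, and the first unexcited shell within a given group. Since $\gamma m\ge cL^{0.225}$, Lemma \ref{lem:agmon} gives, for $u\in\cD_{j-1}$ and every $\alpha$,
\begin{equation}\label{eq:decomp}
u\approx\sum_{\alpha'}\chi_j(H)\Theta_{\alpha'}u,\qquad
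u\approx\sum_{i\in\mathcal I_\alpha}\chi_j(H)\Theta_i'u .
\end{equation}

Let $f$ be $\chi_j$ or $\lambda\chi_j$. Lemma \ref{lem:ql}, with $r=w$, has two consequences.
\begin{enumerate}[label=(V\arabic*)]
\item If $i\in\mathcal I_\alpha$, then $f(H)\Theta_\alpha u$ and $f(H)\Theta_i'u$ are vacant on $S_i^2$.
\item If $u$ is vacant on $S_l^2$, then all the vectors $f(H)\Theta_\alpha u$ and $f(H)\Theta_i'u$ are vacant on $S_l^1$.
\end{enumerate}
For (V2), note that $P_{S_l^2}$ commutes with every $\Theta_\alpha$ and every $\Theta_i'$.

\emph{Step 2: different cuts agree.} Let $A$ be either $A_0=h_0$ or $A_1=i[h_{-1}+h_1,h_0]$. We claim that if $u,u'\in\cD_4$ are both vacant on $S_i^1$ and on $S_l^1$, then
\begin{equation}\label{eq:consistent}
\langle u',\tau_s^i(A)u\rangle\approx_s\langle u',\tau_s^l(A)u\rangle .
\end{equation}
Say $i<l$. The second bound of Lemma \ref{lem:ql}, used twice, gives $u=\chi_5(H)u\approx\chi_5(H-h_{\partial l})u$. The operator $H-h_{\partial l}$ is the sum of $H_{K_l}$ and a nonnegative operator commuting with it. Hence $u\approx\ind_{[0,E_k]}(H_{K_l})u$.

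Since $u$ is vacant on $S_i^1$, Lemma \ref{lem:box} with $K=K_l$ and $y=\pm\rho_i$ now gives $h_{\partial i}e^{-itH_{K_l}}u\approx0$, uniformly in $t$. By Duhamel's formula,
\[
e^{-isH_{K_l}}u\approx_se^{-is(H_{K_l}-h_{\partial i})}u,
\]
and the same holds for $u'$. Conjugation by the evolution on the right takes $A$ to $\tau_s^i(A)$. This proves \eqref{eq:consistent}.

\emph{Step 3: patching the cuts together.} Define a sesquilinear form on $\cD_3$ by
\[
q_s^A(u',u)=\sum_\alpha\sum_{i\in\mathcal I_\alpha}\big\langle\chi_4(H)\Theta_i'u',\ \tau_s^i(A)\,\chi_4(H)\Theta_\alpha u\big\rangle .
\]
Its norm is at most $m^2\|A\|$, and $\partial_sq_s^{A_0}=q_s^{A_1}$. By \eqref{eq:decomp},
\begin{equation}\label{eq:q0}
q_0^A(u',u)\approx\langle u',Au\rangle .
\end{equation}
Suppose that $u,u'\in\cD_3$ are both vacant on $S_l^2$. By (V1) and (V2), the two vectors in the $i$th term of $q_s^A$ are vacant on $S_i^1$ and on $S_l^1$. So \eqref{eq:consistent} lets us replace $\tau_s^i$ by $\tau_s^l$ in every term. Summing with \eqref{eq:decomp}, first over $i$ and then over $\alpha$, gives
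\begin{equation}\label{eq:qcut}
q_s^A(u',u)\approx_s\langle u',\tau_s^l(A)u\rangle .
\end{equation}

\emph{Step 4: the patched form solves the Heisenberg equation.} On $\cD_3$ put
\[
b_s(u',u)=q_s^{A_1}(u',u)-iq_s^{A_0}(Hu',u)+iq_s^{A_0}(u',Hu).
\]
This form has norm at most $Cm^2$. We claim that $b_s(\phi,\phi)\approx_s0$ for all $\phi\in\cD_2$. By \eqref{eq:decomp}, it is enough to show that $b_s(u',u)\approx_s0$ when
\[
u'=\chi_3(H)\Theta_l'\phi,\qquad u=\chi_3(H)\Theta_\alpha\phi,\qquad l\in\mathcal I_\alpha .
\]
The vectors $u,u',Hu,Hu'$ lie in $\cD_3$, and by (V1) they are vacant on $S_l^2$. So \eqref{eq:qcut} gives
\[
b_s(u',u)\approx_s\big\langle u',\big(\tau_s^l(A_1)-i[H,\tau_s^l(A_0)]\big)u\big\rangle
=-i\big\langle u',[h_{\partial l},\tau_s^l(A_0)]u\big\rangle\approx0 .
\]
The last step uses $h_{\partial l}u\approx0$ and $h_{\partial l}u'\approx0$.

\emph{Step 5: conclusion.} Let $\phi=\chi_2(H)P_{B(0,L)}v$ with $\|v\|=1$, and put $\phi_t=e^{-itH}\phi\in\cD_2$. The derivative of $s\mapsto q_s^{A_0}(\phi_{t-s},\phi_{t-s})$ is $b_s(\phi_{t-s},\phi_{t-s})$. By \eqref{eq:q0} and Step 4,
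\[
\big|\langle\phi_t,h_0\phi_t\rangle-q_t^{A_0}(\phi,\phi)\big|\le(1+|t|)^2L^C\eta .
\]
By Lemma \ref{lem:ql}, $\phi$ is vacant on $B(0,L/2)$. So \eqref{eq:qcut} gives $q_t^{A_0}(\phi,\phi)\approx_t\langle\phi,\tau_t^1(h_0)\phi\rangle\approx0$, because $\tau_t^1(h_0)P_{K_1}=0$. Finally, $\|h_0\phi_t\|^2\le\langle\phi_t,h_0\phi_t\rangle$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:insulation} at level $k+1$]
Let $x$ be $(k+1)$-good, with $y_\pm$ as in the definition. Put $\delta=\delta_{k+1}=\exp(-L^{5/28})$, $P=P_{B(x,M_{k+1})}$ and $\Res=\Res_\Lambda(z)$. Split
\[
\Res=\chi_2(H_\Lambda)\Res+(1-\chi_2(H_\Lambda))\Res .
\]
Since $\re z\le e_1-\eps$, the second part is an $\eps$-smooth function of $H_\Lambda$, and Lemma \ref{lem:ql} applies to it. Write the first part as a Laplace transform of $e^{\mp itH_\Lambda}\chi_2(H_\Lambda)$, and use Lemma \ref{lem:exterior} at $y_\pm$. Together these give
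\[
\|h_{y_\pm}\Res P\|\le3\delta^{-2}\exp(-L^{1/5}).
\]
Now cut at $y_\pm$. By \eqref{eq:cut}, $h_x\Res'P=0$. Therefore
\[
\|h_x\Res P\|=\|h_x\Res'(h_{y_-}+h_{y_+})\Res P\|\le6\delta^{-3}\exp(-L^{1/5})\le\delta^2,
\]
since $5/28<1/5$. This completes the induction.
\end{proof}

\section{The Mobility Gap}\label{sec:mobility}

\subsection{General frustration-free chains}\label{sec:infinite}

\begin{thm}\label{thm:general}
Assume (H1)--(H3). There are $E_*>0$ and a random $L_*$, with $\Pr[L_*>L]\le CL^{-2}$, such that almost surely the following hold for the GNS Hamiltonian $H$ of every pure frustration-free state.
\begin{enumerate}[label=(\alph*)]
\item The spectrum in $[0,E_*]$ is pure point with finite multiplicities. Each corresponding unit eigenvector satisfies $\|(1-W_L)\phi\|\le\exp(-L^{1/38})$ for all large $L$.
\item If $L\ge L_*$, and $f$ is a Borel function with $|f|\le1$ that vanishes outside $[0,E_*]$, then
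\[
\|(1-W_{4L})f(H)W_L\|\le\exp(-L^{1/38}).
\]
\end{enumerate}
\end{thm}

We first compare spectral measures in finite and infinite volume.

\begin{lemma}\label{lem:compare}
Suppose that the bonds $\pm(\rho+1)$ are $k$-good, with $\rho>M_k$, and let $u\in\ran W_{\rho-M_k}$ be a unit vector. Put $\Delta=\delta_k^{1/2}$. Let $S\subset[0,E_*]$ be a Borel set, and let $S'$ be its open $\Delta$-neighborhood. Then
\[
\|\ind_S(H)u\|^2\le4\,\|\ind_{S'}(H_{B(0,\rho)})u\|^2+6\Delta .
\]
\end{lemma}

\begin{proof}
Put $\delta=\delta_k$, and let $z=E+i\delta$ with $E\le E_*+\delta$. Cut a large interval $\Lambda$ at $\pm(\rho+1)$. The terms outside the cuts annihilate $u$ and commute with $H_{B(0,\rho)}$. So Proposition \ref{prop:insulation} gives $\|\Res_\Lambda(z)u-\Res_{B(0,\rho)}(z)u\|\le2\delta$. By strong resolvent convergence, the same bound holds with $(H-z)^{-1}$ in place of $\Res_\Lambda(z)$.

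Let $U$ be the $\delta$-neighborhood of $S$. The function
\[
\lambda\mapsto\int_U\frac{\delta\,dE}{(\lambda-E)^2+\delta^2}
\]
is at least $\pi/2$ on $S$. It is at most $\pi$ everywhere, and at most $4\Delta$ outside $S'$. Hence
\[
\frac\pi2\|\ind_S(H)u\|^2\le\int_U\delta\,\|(H-z)^{-1}u\|^2dE
\le2\pi\|\ind_{S'}(H_{B(0,\rho)})u\|^2+8\Delta+8\delta^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
In this proof $r$, $r'$ and $\rho$ are large powers of $2$. Given $r$, choose $k$ with $M_k\le r/2<M_{k+1}$, and put
\[
\Delta_r=\delta_k^{1/2}\le\exp\big(-\tfrac12(r/2)^{1/35}\big),\qquad
\Sigma_r=\Sigma(B(0,r),\Delta_r),\qquad
\Sigma_r^+=\Sigma(B(0,r),2\Delta_r).
\]
Let $X=\{y:r<|y|\le4r\}$. Consider the event that $B(0,4r)$ is tame, that the bonds $\pm(r+1)$ and $\pm(4r+1)$ are $k$-good, and that
\begin{equation}\label{eq:outer}
\big\|(1-P_X)\,\ind_{\Sigma_r^+}(H_{B(0,4r)})\big\|\le\Delta_r^{1/4}.
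\end{equation}
By (H3) and Lemmas \ref{lem:prob} and \ref{lem:wegner}, this event fails with probability at most $Cr^{-2}$. So it holds for all $r\ge L_*$, where $L_*$ has the stated tail. From now on let $r\ge L_*$. We claim that
\begin{align}
\|\ind_{[0,E_*]\setminus\Sigma_r}(H)\,W_{r/2}\|&\le\exp(-r^{1/36}),\label{eq:I}\\
\|\ind_{[0,E_*]\cap\Sigma_r}(H)\,(W_{2r}-W_r)\|&\le\exp(-r^{1/36}).\label{eq:II}
\end{align}
The bound \eqref{eq:I} follows from Lemma \ref{lem:compare} with $\rho=r$, because $S'$ then misses the spectrum of $H_{B(0,r)}$.

For \eqref{eq:II}, let $u\in\ran(W_{2r}-W_r)$ be a unit vector. We first show that $P_Xu$ is small. For $\rho\ge4r$ put $X_\rho=\{y:r<|y|\le\rho\}$ and $u_\rho=P_{X_\rho}u$. Then $u_\rho\to W_ru=0$ as $\rho\to\infty$.

The only terms $h_y$ with $|y|>r$ that may fail to annihilate $u_\rho$ are those with $|y|=\rho+1$. By tameness, $P_{X_\rho}=\chi_{0,\eps}(H_{X_\rho})$ with $\eps=\rho^{-1/40}$. For $|y|=\rho+1$ we also have $P_{B(y,\rho/2)}u=u$. So Lemma \ref{lem:ql} gives $\langle u_\rho,h_yu_\rho\rangle\le\exp(-2(\rho/2)^{0.44})$. Using tameness of $B(0,2\rho)$, we obtain
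\[
\|u_\rho-u_{2\rho}\|^2=\|(1-P_{X_{2\rho}})u_\rho\|^2\le2(2\rho)^{1/40}\exp\big(-2(\rho/2)^{0.44}\big).
\]
Summing over $\rho$ gives $\|P_Xu\|\le\exp(-r^{1/4})$. With \eqref{eq:outer}, this yields
\[
\|\ind_{\Sigma_r^+}(H_{B(0,4r)})u\|\le\Delta_r^{1/4}+\exp(-r^{1/4}).
\]
Lemma \ref{lem:compare} with $\rho=4r$ now proves \eqref{eq:II}.

Let $\Pi_r$ be the spectral projection of $H$ for the set $[0,E_*]\cap\bigcap_{r'\ge r}\Sigma_{r'}$. We sum \eqref{eq:I} and \eqref{eq:II} over $r'\ge r$, using that $1-W_r=\sum_{r'\ge r}(W_{2r'}-W_{r'})$ strongly. This gives
\begin{equation}\label{eq:final}
\big\|\big(\ind_{[0,E_*]}(H)-\Pi_r\big)W_{r/2}\big\|+\|(1-W_r)\Pi_r\|\le\exp(-r^{1/37}).
\end{equation}

The bound on the first term shows that $\Pi_r\uparrow\ind_{[0,E_*]}(H)$. The bound on the second shows that $W_r$ is injective on $\ran\Pi_r$. By Lemma \ref{lem:rank}, $\Pi_r$ therefore has finite rank. So $\ind_{[0,E_*]}(H)$ is an increasing limit of spectral projections of finite rank, and the spectrum in $[0,E_*]$ is pure point with finite multiplicities. Each eigenvector lies in $\ran\Pi_r$ for all large $r$, so \eqref{eq:final} gives its decay. This proves (a).

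For (b), choose $r\in[2L,4L)$. Write $f(H)=\Pi_rf(H)+f(H)(\ind_{[0,E_*]}(H)-\Pi_r)$ and apply \eqref{eq:final}.
\end{proof}

\subsection{Parent Hamiltonians}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Group the sites into cells $[yR,(y+1)R)$, and put
\[
h_y=\frac1{RJ_+}\sum_{x=yR}^{(y+1)R-1}J_x\big(1-G^{[x,x+R]}\big).
\]
This operator acts on the cells $y$ and $y+1$. Apart from the couplings, it depends only on the tensors in those two cells. So (H1) holds.

Let $I$ be an interval of bonds of the grouped chain, and let $I'$ be the set of original sites that it touches. Then $H_I^-$ is a fixed multiple of $H^0_{I'}$. Thus $\ker H_I=\cG^{I'}$ has dimension $D^2$, which gives (H2). Proposition \ref{prop:gap} gives (H3). Parts (a) and (b) now follow from Theorem \ref{thm:general}. The changes from $4L$ to $5L$ and from $1/38$ to $1/40$ absorb the grouping.

We turn to (c). By Lemma \ref{lem:angle}, a frustration-free state of \eqref{eq:parent} is supported in $\cG^I$ on every interval $I$. It therefore equals $\psi$, by the uniqueness statement in \cite[Theorem A]{EMRS}. Every unit vector in $\ker H$ defines such a state, and the GNS representation is irreducible. Hence $\ker H=\C\Omega$.

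By Weyl's criterion, $\lambda\in\spec H$ if and only if for each $\epsilon>0$ there is a local $A$ with
\[
\|A\Omega\|=1,\qquad\|\tilde A\Omega\|<\epsilon,\qquad\text{where }\tilde A=[H,A]-\lambda A .
\]
The spectrum is invariant under translations of the disorder, so by ergodicity it is nonrandom.

Let $\lambda$ and $\lambda'$ belong to the spectrum, and fix $\epsilon>0$. Almost surely there is an observable $A$ as above for $\lambda$. By ergodicity there are also such observables $B_j$ for $\lambda'$, with bounded norms and with supports of bounded diameter that move to infinity. For large $j$,
\[
(H-\lambda-\lambda')AB_j\Omega=(\tilde AB_j+A\tilde B_j)\Omega .
\]
A pure state has the cluster property \cite[Theorem 2.6.10]{BR}. Therefore $\|AB_j\Omega\|\to1$, and the norm of the right side has limit superior at most $2\epsilon$. So the spectrum is closed under addition. A closed additive subset of $[0,\infty)$ that contains arbitrarily small positive numbers is all of $[0,\infty)$.
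\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By the exponential clustering theorem \cite{NS}, a gap would force the correlations of single-site observables to decay exponentially, uniformly along the chain. To prove that $\spec H=[0,\infty)$, it is therefore enough to find correlations of order one at arbitrarily large distances.

(i) Let $S$ be the cyclic shift on $\C^D$ and let $p=|1\rangle\langle1|$. Consider the tensors $2^{-1/2}(1,S)$ and $(p,1-p)$, padded with zeros. Place the second between two runs of $D-1$ copies of the first. The resulting products include nonzero multiples of all the matrix units $S^ipS^j$. So $\Gamma^{[1,2D-1]}$ is injective for this choice. The isometries form a compact connected analytic manifold, so (INJ) holds.

Expectations of observables to the right of the site $0$ are computed from the tensors at those sites and a density matrix $\rho_0$. This matrix is almost surely faithful and depends only on the tensors at sites $\le0$ \cite{MS,EMRS}. Put $t=\Tr\rho_0p\in(0,1)$. Suppose that the tensors on $[1,r]$ all equal $(p,1-p)$. Then the projections onto the first basis vector at the sites $1$ and $r$ have covariance $t(1-t)$. By continuity and independence there is $c>0$ such that, for every $r$, this covariance exceeds $c$ with positive probability. By ergodicity, almost surely such a pair of sites occurs somewhere for every $r$.

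(ii) The tensor with angle $\theta$ is obtained from the AKLT tensor by a diagonal matrix $T_\theta$ acting on the physical index, with $\|T_\theta\|\le C$ and $\|T_\theta^{-1}\|\le C/\theta$. The AKLT tensor is injective on two sites. Hence $\kappa^{[1,2]}\ge c\,\theta_1^2\theta_2^2$, and (INJ) holds with $\ell=2$. As shown in \cite{RS}, long runs of small angles occur and carry $S^zS^z$ correlations of order one.

(iii) The spaces $\cG^I$ are the images of the AKLT ground spaces under $\bigotimes_{x\in I}T_{\theta_x}$. For the AKLT chain, the two nearest-neighbor ground spaces on three sites intersect in the three-site ground space \cite{AKLT}. Comparing distances to these subspaces before and after the deformation gives
\[
\big(1-G^{[1,2]}\big)+\big(1-G^{[2,3]}\big)\ge c\,(\theta_1\theta_2\theta_3)^2\big(1-G^{[1,3]}\big).
\]
So the Hamiltonians of ranges $1$ and $2$ have the same kernels on intervals of at least three sites. This gives (H2), and (H1) holds without grouping.

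Proposition \ref{prop:gap} applies with $R=\ell=2$ and $\mu=5\cdot10^4$. With probability at least $1-CL^{-2}$, we also have $\theta_x\ge L^{-3/10^5}$ for all $|x|\le L$. Since $\frac1{50}+\frac{18}{10^5}<\frac1{40}$, (H3) follows. Theorem \ref{thm:general} gives (a) and (b). The proof of Theorem \ref{thm:A}(c) applies unchanged, and the correlations are those of (ii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKLT} I. Affleck, T. Kennedy, E. H. Lieb and H. Tasaki, Valence bond ground states in isotropic quantum antiferromagnets, \emph{Commun. Math. Phys.} 115 (1988).
\bibitem{AW} M. Aizenman and S. Warzel, Complete dynamical localization in disordered quantum multi-particle systems, arXiv:0909.5432.
\bibitem{BW} V. Beaud and S. Warzel, Low-energy Fock-space localization for attractive hard-core particles in disorder, \emph{Ann. Henri Poincar\'e} 18 (2017).
\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics}, vols.\ 1 and 2, 2nd ed., Springer.
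\bibitem{CS} V. Chulaevsky and Y. Suhov, Multi-particle Anderson localisation: induction on the number of particles, \emph{Math. Phys. Anal. Geom.} 12 (2009).
\bibitem{DGHP} W. De Roeck, L. Giacomin, F. Huveneers and O. Pro\'sniak, Absence of normal heat conduction in an interacting disordered quantum chain, preprint (2024).
\bibitem{DHO} W. De Roeck, F. Huveneers and S. Olla, Subdiffusion in one-dimensional Hamiltonian chains with sparse interactions, arXiv:1909.07322.
\bibitem{DK} H. von Dreifus and A. Klein, A new proof of localization in the Anderson tight binding model, \emph{Commun. Math. Phys.} 124 (1989).
\bibitem{EMRS} O. Ekblad, E. Moreno-Nadales, E. B. Roon and J. H. Schenker, Parent Hamiltonians of ergodic matrix product states, arXiv:2607.01446.
\bibitem{EK1} A. Elgart and A. Klein, Localization in the random XXZ quantum spin chain, arXiv:2210.14873.
\bibitem{EK2} A. Elgart and A. Klein, Localization phenomena in the random XXZ spin chain, arXiv:2502.01831.
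\bibitem{EK3} A. Elgart and A. Klein, Many-body localization for the random XXZ spin chain in fixed energy intervals, arXiv:2602.01441.
\bibitem{EKS} A. Elgart, A. Klein and G. Stolz, Many-body localization in the droplet spectrum of the random XXZ quantum spin chain, arXiv:1703.07483.
\bibitem{FNW} M. Fannes, B. Nachtergaele and R. F. Werner, Finitely correlated states on quantum spin chains, \emph{Commun. Math. Phys.} 144 (1992).
\bibitem{FS} J. Fr\"ohlich and T. Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, \emph{Commun. Math. Phys.} 88 (1983).
\bibitem{HSS} E. Hamza, R. Sims and G. Stolz, Dynamical localization in disordered quantum spin systems, arXiv:1108.3811.
\bibitem{Imbrie} J. Z. Imbrie, On many-body localization for quantum spin chains, \emph{J. Stat. Phys.} 163 (2016).
\bibitem{KL} M. J. Kastoryano and A. Lucia, Divide and conquer method for proving gaps of frustration free Hamiltonians, arXiv:1705.09491.
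\bibitem{Mov} R. Movassagh, Generic local Hamiltonians are gapless, \emph{Phys. Rev. Lett.} 119 (2017).
\bibitem{MS} R. Movassagh and J. Schenker, An ergodic theorem for quantum processes with applications to matrix product states, \emph{Commun. Math. Phys.} 395 (2022).
\bibitem{Nach} B. Nachtergaele, The spectral gap for some spin chains with discrete symmetry breaking, \emph{Commun. Math. Phys.} 175 (1996).
\bibitem{NR} B. Nachtergaele and J. Reschke, Slow propagation in some disordered quantum spin chains, arXiv:1906.10167.
\bibitem{NS} B. Nachtergaele and R. Sims, Lieb--Robinson bounds and the exponential clustering theorem, \emph{Commun. Math. Phys.} 265 (2006).
\bibitem{RS} E. B. Roon and J. H. Schenker, Finitely correlated states driven by topological dynamics, arXiv:2507.07287.
\bibitem{Wegner} F. Wegner, Bounds on the density of states in disordered systems, \emph{Z. Phys. B} 44 (1981).
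\end{thebibliography}

\end{document}
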